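# An Ideal Superleak in a Quantum Gas from Bosonic Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The atomic superleak recently realized in an optical superlattice has a finite flow contrast and removes about half of the normal component per cycle. Here we show theoretically that, for uniform collisionless layers, bosonic exchange turns the same two controls, tunneling and bias, into an ideal superleak. In Hartree–Fock theory, a closed-form pulse moves the whole condensate into an empty layer and transmits exactly no thermal atoms, at any condensate fraction. Such pulses exist for every duration above $h/\mu$ and for none below, where $\mu$ is the condensate interaction energy. For the full Bogoliubov spectrum, a sweep of duration $\tau$ transmits the whole condensate with heat $O(\tau^{-2}\ln^3\tau)$. The exponent is optimal among protocols that do not strongly amplify flow fluctuations. A single pass thus gives arbitrarily high purity at unit yield, which we also prove for the many-body dynamics of a finite system at weak coupling.

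*Introduction.* A superleak passes the superfluid part of a quantum fluid and holds back the normal part. For atomic gases, narrow channels [1] and disorder [2] have been proposed for this task. Yang *et al.* [3] recently built a superleak from the tunnel-coupled layers of an optical superlattice. They measured a superfluid flow 500(49) times faster than the normal flow, rising to 5791(601) at their largest tunneling.

That contrast applies to layers that start equally filled. Half of the normal gas then already sits in the layer that receives the superfluid, so each filtering cycle removes only about half of it. Four cycles raised the condensate fraction from 50% to 94(1)% and kept 57% of the superfluid. Toward an empty layer, a normal sample relaxed only about three times more slowly than a superfluid one, in 5.7(5) ms against 1.97(8) ms [3].

Other work has achieved or predicted partial separation. In weak output coupling, the detuning decides whether condensate or thermal atoms leave a trap [4,5], which is the closest antecedent of our mechanism. Numerically optimized tunneling pulses lower the excess energy of a quasicondensate by a factor of 3 to 5, or 40 for a very asymmetric pair [6]. Bias sweeps in a bilayer lattice can lower the entropy of a gapped layer about tenfold [7], and spin distillation removes thermal atoms in repeated cycles [8].

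Here we construct protocols that transfer the entire condensate into an empty layer with vanishing normal transmission, and we determine how fast this can be done. The selectivity comes from exchange: a thermal atom feels the condensate twice as strongly as a condensed atom does. All results are analytical.

*Theoretical descriptions.* We consider two uniform two-dimensional layers $j=\mathrm{o},\mathrm{e}$, with $\hbar=k_B=1$ and

$$
H=\sum_j\int\Big[\psi_j^\dagger\Big(-\frac{\nabla^2}{2m}+V_j\Big)\psi_j+\frac g2\psi_j^{\dagger2}\psi_j^2\Big]-J\int(\psi_{\rm o}^\dagger\psi_{\rm e}+{\rm h.c.}).\tag{1}
$$

The controls are the tunneling $J(t)\ge0$ and the bias $\Delta(t)=V_{\rm o}-V_{\rm e}$. The box is finite and periodic, and sums over momenta are replaced by integrals for quantities per unit area.

Write $\psi_j=\Phi_j+\delta\psi_j$, and let $\tilde n_j$ be the noncondensed density. For each standing wave of kinetic energy $\epsilon=k^2/2m>0$, the collisionless Hartree–Fock–Bogoliubov–Popov equations [9] are

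$$
\begin{aligned}
i\dot\Phi&=H_c\Phi,\qquad H_c={\rm diag}\big(V_j+g|\Phi_j|^2+2g\tilde n_j\big)-J\sigma_x,\\
i\,\delta\dot\psi_j&=[(\epsilon+H_c)\delta\psi]_j+g|\Phi_j|^2\delta\psi_j+g\Phi_j^2\delta\psi_j^\dagger .
\end{aligned}\tag{2}
$$

The term $g|\Phi_j|^2\delta\psi_j$ is the exchange shift. Dropping the last term, which creates pairs, gives Hartree–Fock (HF) theory, valid for $\epsilon\gg\mu$.

Initially layer e is empty, a configuration also prepared in Ref. [3]. Layer o holds a condensate of density $n_0$, with $\mu=gn_0>0$. Its quasiparticles have energies $E=\sqrt{\epsilon(\epsilon+2\mu)}$ and occupations $f_k=(e^{E/T}-1)^{-1}$. We denote by $\mathcal T_s$ and $\mathcal T_n$ the fractions of condensed and thermal atoms found in layer e at time $\tau$.

We prescribe the condensate motion and solve for the controls, as in counterdiabatic driving [10,11]. Choose a smooth angle $\theta(t)$ rising from 0 to $\pi$ with $\dot\theta>0$, and a smooth energy $w(t)\ge0$. Set

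$$
2Je^{i\beta}=w\sin\theta+i\dot\theta,\qquad
\Delta=\dot\beta-(w+\mu)\cos\theta-2g(\tilde n_{\rm o}-\tilde n_{\rm e}),\tag{3}
$$

with $J=0$ outside $[0,\tau]$. Up to layer phases, the condensate then stays exactly in the layer state $|a\rangle=(\cos\frac\theta2,\sin\frac\theta2)$, so that $\mathcal T_s=1$ (see Supplementary Materials). Let $a$ and $b$ be the components of $\delta\psi$ along $|a\rangle$ and $|b\rangle=(-\sin\frac\theta2,\cos\frac\theta2)$. They obey

$$
i\frac{d}{dt}\binom ab=K\binom ab+\mu G\binom{a+a^\dagger}{b+b^\dagger},\tag{4}
$$

$$
K=\begin{pmatrix}\epsilon&0\\0&\epsilon+w\end{pmatrix},\qquad
G=\frac12\begin{pmatrix}2-\sin^2\theta&-\sin\theta\cos\theta\\-\sin\theta\cos\theta&\sin^2\theta\end{pmatrix}.
$$

Equation (4) is linear and does not contain $\tilde n_j$. The last term of Eq. (3) can therefore be computed in advance, and no feedback is needed. At $t=\tau$, mode $a$ lies in layer e and mode $b$ in layer o. An ideal superleak must move every excitation from $a$ to $b$.

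*Exact superleak.* Our first result concerns particle-like thermal atoms.

**Result 1.** *In HF theory, for every $r>1$, the pulse*

$$
w=\mu\cos^2\theta,\qquad \dot\theta=\mu\,\frac{1+r^2-2r\sin2\theta}{2r(r^2-1)}\tag{5}
$$

*lasts $\tau=rh/\mu$ and gives $\mathcal T_s=1$ and $\mathcal T_n=0$. This holds for any momentum distribution and any nonzero condensate fraction. Conversely, all controls of duration $\tau\le h/\mu$ obey*

$$
\mathcal T_s-\mathcal T_n\le\sin\frac{\pi\mu\tau}{2h}.\tag{6}
$$

To derive the first statement, note that $w=\mu\cos^2\theta$ makes the two diagonal entries of $K+\mu G$ equal for every $\epsilon$. Apart from a multiple of the identity, the HF generator is $-\frac\mu4\sin2\theta\,\sigma_x$, which commutes with itself at different times. Hence

$$
\mathcal T_n=\cos^2\frac{\mathcal A(\tau)}2,\qquad \mathcal A(t)=\frac\mu2\int_0^t\sin2\theta\,dt'.\tag{7}
$$

Any pulse of area $\mathcal A(\tau)=\pi$ is an ideal superleak. The integrals

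$$
\int_0^\pi\frac{d\theta}{1+r^2-2r\sin2\theta}=\frac{\pi}{r^2-1},\qquad
\int_0^\pi\frac{\sin2\theta\,d\theta}{1+r^2-2r\sin2\theta}=\frac{\pi}{r(r^2-1)}
$$

give $\tau=2\pi r/\mu$ and $\mathcal A(\tau)=\pi$ for Eq. (5). The converse is proved in the Supplementary Materials.

The bias is also explicit, since $\tilde n_{\rm o}-\tilde n_{\rm e}=\tilde n\cos\theta\cos\mathcal A(t)$, where $\tilde n$ is the total thermal density. For $r=2$ the pulse needs only $J<0.43\mu$. Calibration errors enter $\mathcal T_n$ and $1-\mathcal T_s$ quadratically, because both are smooth, nonnegative and zero at the design point.

*Phonon filtering.* Phonons with $\epsilon\lesssim\mu$ lie outside HF theory, and in two dimensions they account for an appreciable part of the normal fluid. A second protocol filters them too.

At either end of the transfer, Eq. (4) has two levels: a quasiparticle $E$ in the layer holding the condensate, and a free atom $\epsilon+w$ in the other layer. Exchange ensures that $0<E-\epsilon<\mu$. If we start from $w=2\mu$, all thermal excitations occupy the lower level. If we end at a small value $w=\delta$, the lower level is the free atom in the vacated layer whenever $E-\epsilon>\delta$. The levels do not cross in between, so a slow sweep leaves these excitations behind.

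The difficulty is to control all momenta at once, since the phonon spectrum has no gap. We use

$$
w=2\mu e^{-\delta t},\qquad \tan\frac\theta2=\sqrt{\frac w\mu}\,\frac{2\mu-w}{w-\delta},\qquad \tau=\frac1\delta\ln\frac{2\mu}\delta .\tag{8}
$$

Let $f'_k$ be the final quasiparticle occupation of layer e. The transmitted heat per unit area is $q=\int\frac{d^2k}{(2\pi)^2}Ef'_k$. We write $q_0$ for the same integral over $f_k$, and $c_s=\sqrt{\mu/m}$ for the sound speed.

**Result 2.** *Under Eq. (2), the sweep (8) with $0<\delta\le\mu/20$ gives $\mathcal T_s=1$. For all momenta and temperatures,*

$$
f'_k\le C\left[\Big(\frac{\delta^2}{E^2+\delta^2}+\frac{\delta^2}{\mu^2}\Big)f_k+\frac{\delta^2\mu^2}{(E^2+\delta^2)(E^2+\mu^2)}\right],\tag{9}
$$

*where $C$ is a numerical constant. Consequently*

$$
q\le C\left[\frac{\delta^2}{c_s^2}\Big(\mu+T\ln\frac\mu\delta\Big)+\frac{\delta^2}{\mu^2}q_0\right]=O\!\left(\frac{\ln^3\mu\tau}{\tau^2}\right).\tag{10}
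$$

These bounds include the quasiparticles created by the drive itself. The remaining leak is nearly the smallest possible, because the total density is conserved locally and its long-wavelength fluctuations take time to remove.

**Result 3.** *Consider any controls with $\mathcal T_s=1$ under Eq. (2). Suppose that, in each mode, the root-mean-square total in-plane current never exceeds $\Lambda$ times its initial value. If $1/(2\Lambda\tau)\le\min(\mu,T/8)$, then*

$$
q\ge\frac{T}{320\pi\Lambda^2c_s^2\tau^2}.\tag{11}
$$

*The sweep (8) satisfies the hypothesis with $\Lambda$ a numerical constant.*

The power $\tau^{-2}$ is therefore optimal in this class.

*Superfluid purification.* After either protocol, layer o can be emptied by the site-selective removal of Ref. [3]. In HF theory, one pulse turns a half-condensed sample into a pure condensate with no superfluid loss, compared with 94% purity and 57% yield after four cycles in Ref. [3]. With phonons included, the yield remains one and $q/q_0\to0$.

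The conclusion survives in the full many-body dynamics, collisions included, at sufficiently weak coupling.

**Result 4.** *Restrict Eq. (1) to finitely many momenta, closed under $\mathbf k\to-\mathbf k$, and fix $\mu$, $T$ and the box. Start layer o with a coherent condensate and thermal Bogoliubov modes. Apply the sweep (8), omitting the $\tilde n$ term in Eq. (3). Then layer e finally contains no quasiparticle with probability at least*

$$
1-C_1\delta^2-C_2\,n_0^{-1/2}.\tag{12}
$$

*Here $C_1$ is independent of $\delta$ and $n_0$, and $C_2$ is independent of $n_0$. As $n_0\to\infty$, the fraction of atoms in the condensate mode of layer e tends to one in probability.*

In this limit each mode can carry arbitrary entropy, but the initial thermal fraction is small. At finite thermal fraction, our results rest on Eq. (2).

*Conclusions and discussion.* Bosonic exchange permits a superleak with unbounded contrast that extracts the whole condensate in one pass. Its minimum duration for thermal atoms is $h/\mu$, and its heat leak falls as $\tau^{-2}$ up to logarithms.

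These are predictions, and they do not apply directly to the apparatus of Ref. [3]. They require uniform layers and weak collisions. The golden-rule collision rate of a fast atom with the condensate is $\tilde g\mu$, with $\tilde g=mg$, so we estimate a collision probability of $4\pi\tilde g$ during the $r=2$ pulse. The confinement in Ref. [3] corresponds to $\tilde g\approx0.4$, which is too large.

A gas with tunable interactions, such as $^{39}$K [12], is more suitable. For $\tilde g=10^{-3}$ and $n_0=50\,\mu{\rm m}^{-2}$, one has $\mu/h\approx13$ Hz, $\tau\approx0.15$ s and an estimated collision probability near 1%. The bias must then be uniform to well below $\mu$. The optimal protocol at fixed collision rate, and its extension to harmonic traps, remain open.

---

# SUPPLEMENTARY MATERIALS

## Superfluid dynamics

*Control fields.* Consider $H_d=w|b\rangle\langle b|+\frac12\dot\theta\sigma_y$. Since $\sigma_y|a\rangle=i|b\rangle$, the spinor $\sqrt{n_0}\,|a\rangle$ solves $i\dot\Phi=H_d\Phi$ exactly.

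The off-diagonal element of $H_d$ is $-Je^{i\beta}$, and its diagonal difference is $-w\cos\theta$. Substituting $\psi={\rm diag}(e^{i\beta/2},e^{-i\beta/2})\psi'$ makes the hopping equal to $-J$ and the diagonal difference equal to $\dot\beta-w\cos\theta$ [11]. The interaction is unchanged. Equating this difference with that of $H_c$, namely $\Delta+\mu\cos\theta+2g(\tilde n_{\rm o}-\tilde n_{\rm e})$, gives Eq. (3). The trace contributes only a global phase, and $\beta$ is smooth because $\dot\theta>0$.

In the gauge of $H_d$, the last two terms of Eq. (2) are $\mu Q(\delta\psi+\delta\psi^\dagger)$, with $Q={\rm diag}(\cos^2\frac\theta2,\sin^2\frac\theta2)$. Put $\delta\psi=R\binom ab$ with $R=e^{-i\theta\sigma_y/2}$. The derivative of $R$ cancels the $\sigma_y$ term, and $R^TQR=G$. This gives Eq. (4).

*Speed limit.* The argument is analogous to bounds on state discrimination in nonlinear quantum mechanics [13]. For arbitrary controls, let $\chi$ and $\zeta$ be the normalized layer states of a condensed and a thermal atom, with $\zeta(0)=\chi(0)$. In HF theory, up to a phase,

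$$
i\dot\chi=H_c\chi,\qquad i\dot\zeta=(H_c+\mu Q)\zeta,\qquad Q={\rm diag}(|\chi_{\rm o}|^2,|\chi_{\rm e}|^2).
$$

Write $\zeta=A\chi+B\chi_\perp$ with $|A|=\cos\eta$. The controls drop out of the overlap:

$$
\frac{d|A|^2}{dt}=2\mu\,{\rm Im}\big(A^*B\langle\chi|Q|\chi_\perp\rangle\big),\qquad
|\langle\chi|Q|\chi_\perp\rangle|=|\chi_{\rm o}\chi_{\rm e}|\,\big||\chi_{\rm o}|^2-|\chi_{\rm e}|^2\big|\le\frac14 .
$$

Thus $|\dot\eta|\le\mu/4$. The probabilities of any outcome in two pure states differ by at most $\sin\eta$. Hence $\mathcal T_s-\mathcal T_n\le\sin(\mu\tau/4)$ for $\mu\tau\le2\pi$, which is Eq. (6).

## Normal-gas transport

We prove Result 2 in units $\mu=1$. The letters $c$ and $C$ denote positive numerical constants, independent of $\epsilon$, $\delta$ and $T$. We write $A\asymp B$ for $cB\le A\le CB$, in the sense of quadratic forms for matrices.

*The sweep.* Write $\tan\frac\theta2=N/D$, with $N=2-w$ and $D=\sqrt w\,(1-\delta/w)$. On $\delta\le w\le2$ we have $0.9\le N^2+D^2\le6$, $\dot N=\delta w$ and $0<-\dot D\le\delta\sqrt w$. The identities

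$$
\sin\theta=\frac{2ND}{N^2+D^2},\qquad \dot\theta=\frac{2(\dot ND-N\dot D)}{N^2+D^2}
$$

then give

$$
\sin^2\theta\le4w,\qquad 0<\dot\theta\le C\delta\sqrt w,\qquad \sin\theta\ge\frac{\sqrt w}{12}\ \ \text{for }2\delta\le w\le\tfrac32 .\tag{S1}
$$

*Normal modes.* With $\binom ab=(x+ip)/\sqrt2$, Eq. (4) is generated by $\frac12p^TKp+\frac12x^TPx$, where $P=K+2G$. Its entries satisfy

$$
P_{aa}\asymp\epsilon+2,\qquad P_{bb}\asymp\epsilon+w,\qquad P_{ab}^2\le\tfrac12P_{aa}P_{bb}.
$$

The last inequality follows from $P_{aa}P_{bb}\ge(1+\cos^2\theta)\sin^2\theta$. Therefore $P\asymp{\rm diag}(\epsilon+2,\epsilon+w)$, and

$$
M=K^{1/2}PK^{1/2}\asymp{\rm diag}\big(E^2,(\epsilon+w)^2\big).\tag{S2}
$$

Diagonalize $M=O\omega^2O^T$, with $O$ orthogonal and $\omega={\rm diag}(\omega_+,\omega_-)$. By Eq. (S2), $\omega_+\asymp E+w$ and $\omega_-\ge c\epsilon$. Define

$$
S=K^{1/2}O\omega^{-1/2},\qquad Z={\rm diag}\big(\sqrt{\epsilon/E},\,1\big).
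$$

The matrix square root preserves the order of positive matrices, and inversion reverses it. Hence $SS^T=K^{1/2}M^{-1/2}K^{1/2}\asymp Z^2$, so $Z^{-1}S$ and its inverse are bounded by $C$.

Set $x=SX$, $p=S^{-T}Y$ and $\alpha=(X+iY)/\sqrt2$. Then

$$
\dot\alpha=-i\omega\alpha-\Gamma^{\rm a}\alpha-\Gamma^{\rm s}\alpha^\dagger,\tag{S3}
$$

where $\Gamma^{\rm a}$ and $\Gamma^{\rm s}$ are the antisymmetric and symmetric parts of $\Gamma=S^{-1}\dot S$. Differentiating $S^{-1}KS^{-T}=S^TPS=\omega$ gives

$$
\Gamma^{\rm s}_{ij}=\frac{(K'-P')_{ij}}{2(\omega_i+\omega_j)},\qquad
\Gamma^{\rm a}_{+-}=-\frac{(K'+P')_{+-}}{2(\omega_+-\omega_-)},\tag{S4}
$$

with $K'=S^{-1}\dot KS^{-T}$ and $P'=S^T\dot PS$.

By Eq. (S1), the diagonal entries of $\dot G$ are $O(\delta w)$ and its off-diagonal entry is $O(\delta\sqrt w)$. Thus $\pm\dot K\le\delta K$ and $\pm\dot P\le C\delta P$, which bounds $|K'_{ij}|$ and $|P'_{ij}|$ by $C\delta\sqrt{\omega_i\omega_j}$. For $\epsilon\ge1$, both $S$ and $S^{-1}$ are bounded, while $\|\dot K\|,\|\dot P\|\le C\delta$. Together these give

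$$
|K'_{ij}|,\ |P'_{ij}|\le C\delta\min(\sqrt{\omega_i\omega_j},1).\tag{S5}
$$

*Level separation.* We have $(\omega_+^2-\omega_-^2)^2=y^2+4M_{ab}^2$, where

$$
y=M_{aa}-M_{bb}=2\epsilon(\cos^2\theta-w)-w(w+\sin^2\theta),\qquad
M_{ab}^2=\epsilon(\epsilon+w)\sin^2\theta\cos^2\theta .
$$

We claim that $\omega_+^2-\omega_-^2\ge c(\epsilon+w^2)$ whenever $E\ge11\delta$. There are three cases.

1. If $\epsilon\le w^2/4$, then $y\le-w^2/2$.

2. If $w\le1/10$ and $\epsilon\ge10w^2$, then Eq. (S1) gives $y\ge\epsilon-5w^2\ge\epsilon/2$. This case covers all $w\le2\delta$, because $E\ge11\delta$ implies either $\epsilon\ge1$ or $\epsilon\ge E^2/3>40\delta^2$.

3. Otherwise $w>2\delta$, $\epsilon+w^2\le5\epsilon$ and $w(\epsilon+w)\ge\epsilon/10$.
   - If $\cos^2\theta\le2w/3$, then $1-4w\le2w/3$, so $w\ge3/14$ and $y\le-\epsilon/7$.
   - If $\cos^2\theta>2w/3$, then $w<3/2$ and $\cos^2\theta\ge\max(2w/3,1-4w)\ge1/7$. Equation (S1) gives $M_{ab}^2\ge c\,\epsilon w(\epsilon+w)\ge c\epsilon^2$.

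This proves the claim. Dividing by $\omega_++\omega_-\asymp E+w$, and using Eqs. (S4) and (S5), we obtain

$$
\omega_+-\omega_-\ge c\min(\omega_+,1),\qquad \|\Gamma\|\le C\delta\qquad(E\ge11\delta).\tag{S6}
$$

At $t=0$ we have $y<0$, so the thermal quasiparticles occupy $\alpha_-$, while $\alpha_+$ is in its vacuum. At $t=\tau$, case 2 gives $y>0$ for $E\ge11\delta$. The quasiparticle operator of layer e is then $\alpha_+$, up to a sign.

*Bounded variation.* For any $\epsilon>0$, $M_{ab}$ vanishes only at $\theta=0,\pi/2,\pi$. At these points $y\ne0$, except at $\theta=\pi$ for a single value of $\epsilon$, to which our final bounds extend by continuity. So $S$ can be chosen smooth.

The entries of $Z^{-1}S$ and the ratios $\Gamma^{\rm s}_{ij}/(\omega_i+\omega_j)$ and $\Gamma^{\rm a}_{+-}/(\omega_+-\omega_-)$ are built from $w$, $\epsilon$ and $\delta$ by a fixed number of arithmetic operations, square roots and derivatives $w\partial_w$. Each is therefore an algebraic function of $w$, of degree bounded independently of $\epsilon$ and $\delta$. Such a function takes all but finitely many values at most $C$ times, so its total variation is at most $C$ times its supremum.

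Since $Z$ is constant in time, $\Gamma=(Z^{-1}S)^{-1}\frac{d}{dt}(Z^{-1}S)$. It follows that, for every $\epsilon$,

$$
\int_0^\tau\|\Gamma\|\,dt\le C.\tag{S7}
$$

*Propagator.* Let $\dot\varphi_i=\omega_i$ with $\varphi_i(0)=0$, and write $e^{i\varphi}\alpha(t)=u\,\alpha(0)+v\,\alpha^\dagger(0)$. Equation (S3) becomes

$$
\dot u=-\tilde\Gamma^{\rm a}u-\tilde\Gamma^{\rm s}v^*,\qquad \dot v=-\tilde\Gamma^{\rm a}v-\tilde\Gamma^{\rm s}u^*,\tag{S8}
$$

with $\tilde\Gamma^{\rm a}_{ij}=\Gamma^{\rm a}_{ij}e^{i(\varphi_i-\varphi_j)}$ and $\tilde\Gamma^{\rm s}_{ij}=\Gamma^{\rm s}_{ij}e^{i(\varphi_i+\varphi_j)}$. By Eq. (S7) and Grönwall's inequality, $u$ and $v$ are bounded by $C$ and have total variation at most $C$. In particular,

$$
f'_k\le C(f_k+1)\quad\text{for all }k.\tag{S9}
$$

The entries $u_{+-}(\tau)$ and $v_{+\pm}(\tau)$ are sums of integrals $\int\gamma e^{i\phi}F\,dt$. Here $\gamma$ is an entry of $\Gamma^{\rm a}$ or $\Gamma^{\rm s}$, and $F$ is an entry of $u$, $v$ or their conjugates. The frequency $\dot\phi$ is $\omega_+-\omega_-$ or $\omega_++\omega_j$.

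We integrate by parts, as in the adiabatic theorem [14]. The variation bounds above give

$$
\Big|\int_0^\tau\gamma e^{i\phi}F\,dt\Big|\le C\sup|\gamma/\dot\phi| .\tag{S10}
$$

With Eq. (S6), this yields

$$
|u_{+-}|,\ |v_{+\pm}|\le\frac{C\delta}{\min(E,1)}\qquad(E\ge11\delta).\tag{S11}
$$

For $\epsilon\ge1$ we need a stronger bound on pair creation. Let $\mathcal U$ be the unitary propagator generated by $-\tilde\Gamma^{\rm a}$. Then

$$
v(\tau)=-\int_0^\tau\mathcal U(\tau,t)\,\tilde\Gamma^{\rm s}(t)\,u^*(t)\,dt .
$$

By Eq. (S7), $\mathcal U(\tau,\cdot)$ has variation at most $C$. Equations (S4) and (S5) give $|\Gamma^{\rm s}_{ij}|\le C\delta/\epsilon$, and $\omega_i+\omega_j\ge c\epsilon$. Equation (S10) then gives

$$
\|v(\tau)\|\le C\delta/\epsilon^2\qquad(\epsilon\ge1).\tag{S12}
$$

For $E\ge11\delta$, the final occupation is

$$
f'_k=|u_{+-}|^2f_k+|v_{+-}|^2(f_k+1)+|v_{++}|^2 .
$$

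Equations (S11) and (S12) prove Eq. (9) in this range. Equation (S9) proves it for $E<11\delta$.

*Transmitted heat.* Restoring $\mu$, we have $q=\frac m{2\pi}\int d\epsilon\,Ef'_k$, with $d\epsilon\le E\,dE/\mu$ and $Ef_k\le T$. The first term of Eq. (9), integrated over $E\le\mu$, contributes at most

$$
C\,\frac{m\delta^2T}{4\pi\mu}\ln\Big(1+\frac{\mu^2}{\delta^2}\Big).
$$

The remaining thermal terms contribute at most $C\delta^2q_0/\mu^2$. The vacuum term contributes at most

$$
C\,\frac{m\delta^2}{2\pi}\int_0^\infty\frac{\mu\,dE}{E^2+\mu^2}=C\,\frac{m\delta^2}4 .
$$

Finally, $\delta\tau=\ln(2\mu/\delta)>1$ implies $\delta\tau\le\ln2\mu\tau$. This proves Eq. (10).

## Minimal heat leak

For arbitrary controls, let $\chi=\Phi/\sqrt{n_0}$ and $\langle\chi|\delta\psi\rangle=(x_a+ip_a)/\sqrt2$. The quadratures $x_a$ and $p_a$ are proportional to the fluctuations of the total density and the total in-plane current. Equation (2) gives

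$$
i\frac{d}{dt}\langle\chi|\delta\psi\rangle=\epsilon\langle\chi|\delta\psi\rangle+\mu\sum_j|\chi_j|^2(\chi_j^*\delta\psi_j+{\rm h.c.}).
$$

The last sum is Hermitian, so $\dot x_a=\epsilon p_a$. This is the continuity equation.

Put $\bar x=\sqrt{E/\epsilon}\,x_a$ and $\bar p=\sqrt{\epsilon/E}\,p_a$, so that $\dot{\bar x}=E\bar p$. Initially $\langle\bar x^2\rangle=\langle\bar p^2\rangle=f_k+\frac12$. The hypothesis of Result 3 and the triangle inequality give

$$
\langle\bar x^2(\tau)\rangle^{1/2}\ge(1-\Lambda E\tau)\big(f_k+\tfrac12\big)^{1/2}.
$$

Since $\mathcal T_s=1$, we also have $f'_k+\frac12=\frac12\langle\bar x^2+\bar p^2\rangle$ at time $\tau$. For $E\le E_1=1/(2\Lambda\tau)$, it follows that

$$
f'_k\ge\tfrac18\big(f_k+\tfrac12\big)-\tfrac12\ge\frac{T}{8E}-\frac12\ge\frac T{16E}.
$$

Here we used $f_k+\frac12\ge T/E$ and $E_1\le T/8$.

For $E\le\mu$ we have $E^2\le\frac54c_s^2k^2$. There are therefore at least $E_1^2/(5\pi c_s^2)$ modes per unit area below $E_1$. Each carries heat at least $T/16$, which gives Eq. (11).

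For the sweep (8), $\bar p$ is the first component of $Zp=(Z^{-1}S)^{-T}Y$. The bounds on $Z^{-1}S$, $u$ and $v$ give $\langle\bar p^2\rangle\le C(f_k+\frac12)$ at all times, as claimed.

## Superfluid purification

Result 4 follows from Eq. (9) by Hepp's method [15]. Displace the fields in Eq. (1) by the solution $\Phi$ of Eq. (2) with $\tilde n_j=0$. The linear terms cancel. The quadratic terms generate Eq. (4) for $\mathbf k\neq0$, with a propagator $U_2$ that is independent of $n_0$. The remainder is

$$
H_r=\sum_j\int\Big[g\big(\Phi_j\,\delta\psi_j^{\dagger2}\delta\psi_j+{\rm h.c.}\big)+\frac g2\,\delta\psi_j^{\dagger2}\delta\psi_j^2\Big],
$$

whose coefficients obey $|g\Phi_j|\le\mu n_0^{-1/2}$ and $g=\mu/n_0$.

Let $\rho$ be the initial Gaussian state of the fluctuations, including those at $\mathbf k=0$. Let $U$ be the exact propagator in the displaced frame. Duhamel's formula gives, in Hilbert–Schmidt norm,

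$$
\|(U-U_2)\rho^{1/2}\|_2\le\int_0^\tau\|H_r\,U_2(t)\rho^{1/2}\|_2\,dt=O(n_0^{-1/2}).
$$

The last step holds because $U_2\rho U_2^\dagger$ is a Gaussian state of finitely many modes, whose moments are finite and independent of $n_0$. Every probability therefore differs from its Gaussian value by at most $C_2n_0^{-1/2}$.

In the Gaussian state, the probability of finding any quasiparticle in layer e is at most $\sum_{\mathbf k\ne0}f'_k$. In a finite box $E$ is bounded away from zero, so Eq. (9) bounds this sum by $C_1\delta^2$. This proves Eq. (12).

Finally, $\Phi(\tau)$ lies entirely in layer e and has density $n_0$, while the number of fluctuation quanta stays bounded in probability. The fraction of atoms in the condensate mode of layer e therefore tends to one.
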